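\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\ba}{\mathbf A}
\newcommand{\bu}{\mathbf U}
\newcommand{\bw}{\mathbf W}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Exactness of Weyl functors and the Feigin--Loktev conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lie g$ be a simple Lie algebra and $A$ a finitely generated commutative algebra. Chari, Fourier and Khandai attached to each dominant weight $\lambda$ a right exact Weyl functor, and gave examples in which it is not exact. We determine all triples $(\lie g,A,\lambda)$ for which it is exact. In type $A$ we compute the multiplicities in the local Weyl modules, in a stable range and for every algebra $A$. They form the Hilbert function of a scheme of triangular representations of $A$. Finally, we disprove the conjecture of Feigin and Loktev on the local Weyl modules of $\lie{gl}_n\otimes\bc[x,y]$, for every $n\ge 4$.
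\end{abstract}
\maketitle

\section{Introduction}

Weyl modules for the loop algebra of a simple Lie algebra $\lie g$ were introduced in \cite{CP}. The basic fact about them, established in \cite{CP}, \cite{CL}, \cite{FoL}, \cite{Na}, is that the dimension of a local Weyl module depends only on its highest weight. Equivalently, the global Weyl module is projective over the algebra which acts on its highest weight space. Feigin and Loktev \cite{FL1} extended the definitions to $\lie g\otimes A$, where $A$ is a commutative algebra.

Chari, Fourier and Khandai \cite{CFK} recast the theory in terms of a right exact functor $\bw^\lambda_A$. They characterized its image by the vanishing of certain groups $\Hom$ and $\Ext^1$, and its exactness by the vanishing of the corresponding groups $\Ext^2$. They also computed the fundamental local Weyl modules in classical types, and found that exactness can fail at a singular point, and for the weight $\omega_1+\omega_2$ of $\lie{sl}_3$ over the plane. For rings of (Laurent) polynomials, the fundamental global Weyl modules were later reconstructed from the local ones in \cite{BCGM}.

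Much less is known for weights which are not fundamental. When $\lie g=\lie{sl}_n$ and $A=\bc[x,y]$, the local Weyl modules for the multiples of $\omega_1$ were computed in \cite{FL1} by means of Haiman's theorem on diagonal coinvariants \cite{H}. For an arbitrary highest weight, Feigin and Loktev \cite{FL2} constructed a quotient of the local Weyl module whose character counts generalized parking functions, and conjectured that this quotient is the whole module; see also \cite{L}. Together with the tensor product theorem of \cite{FL1}, \cite{CFK}, the conjecture would give the characters of all local Weyl modules of type $A$ on a smooth surface. To our knowledge it has remained open.

In this paper we settle the question of exactness and show that the conjecture is false. Our results are as follows.

In Section \ref{exact} we allow any $\lie g$ and any finitely generated $A$, reduced or not. Let $\theta$ be the highest root. We prove that $\bw_A^\lambda$ is always exact if $\lambda(h_\theta)\le1$. For the remaining fundamental weights it is exact if and only if $A$ is regular. For all other weights it is exact if and only if $A$ is regular of dimension at most one. Thus the homological criterion of \cite{CFK} can be decided in every case.

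In Section \ref{stable} we take $\lie g=\lie{sl}_n$ and a weight which is a sum of $m$ fundamental weights lying far apart. We show that the multiplicities in the local Weyl module at a maximal ideal $S$ of $A$ are the dimensions of the graded pieces of an explicit ring. This is the coordinate ring of the scheme of representations of $S$ by strictly upper triangular $m\times m$ matrices.

In Section \ref{plane} we specialize to $A=\bc[x,y]$. We show by an explicit relation that the conjecture of Feigin and Loktev fails for the weight $4(\omega_1+\omega_2+\omega_3)$ of $\lie{sl}_n$, for every $n\ge4$. In the range of Section \ref{stable}, the conjecture amounts to the statement that the commuting scheme of strictly upper triangular matrices is a complete intersection. Using \cite{GR}, we deduce that the predicted multiplicities in this range are correct for $m\le5$, and that for each $m\ge 6$ they are too small by an unbounded factor. The conjecture holds for $n=2$ by \cite{FL2}; we do not decide the one remaining rank, $n=3$.

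\section{Preliminaries}

\subsection{}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex simple Lie algebra, with simple roots $\alpha_i$ and fundamental weights $\omega_i$, $i\in I$. We write $P^+$ for the set of dominant weights and $V(\lambda)$ for the simple module of highest weight $\lambda\in P^+$. For a positive root $\alpha$, let $x^\pm_\alpha,h_\alpha$ be a corresponding $\lie{sl}_2$--triple, abbreviated to $x_i^\pm,h_i$ if $\alpha=\alpha_i$.

Throughout, $A$ is a non--zero finitely generated commutative unital $\bc$--algebra, and $A^{(r)}\subset A^{\otimes r}$ is the algebra of symmetric tensors. Let $J$ be the kernel of the multiplication $A\otimes A\to A$, and let $\Omega=J/J^2$ be the module of K\"ahler differentials. Recall that $A$ is regular if and only if $\Omega$ is projective, and that the rank of $\Omega$ is then the local dimension \cite[Tag 04QN]{St}.

\subsection{}\label{defs}
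The global Weyl module $W_A(\lambda)$ is the $\lie g\otimes A$--module generated by an element $w$ subject to
$$(\lie n^+\otimes A)w=0,\qquad hw=\lambda(h)w,\qquad (x_i^-)^{\lambda(h_i)+1}w=0,\qquad h\in\lie h,\ i\in I.$$
It is locally finite over $\lie g$. Let $\ba_\lambda$ be the quotient of $\bu(\lie h\otimes A)$ by the annihilator of $w$. Then $W_A(\lambda)$ is a $(\lie g\otimes A,\ba_\lambda)$--bimodule, and the Weyl functor is $\bw^\lambda_A=W_A(\lambda)\otimes_{\ba_\lambda}-$. By \cite[\S4.4]{CFK}, the algebra $\ba_\lambda$ is finitely generated and $W_A(\lambda)$ is a finite $\ba_\lambda$--module. Hence $\bw_A^\lambda$ is exact if and only if $W_A(\lambda)$ is projective over $\ba_\lambda$.

For a positive root $\alpha$ and $a\in A$ we have
\begin{equation}\label{small}
(x_\alpha^-\otimes a)w=\begin{cases}0&\text{if }\lambda(h_\alpha)=0,\\ x^-_\alpha(h_\alpha\otimes a)w&\text{if }\lambda(h_\alpha)=1.\end{cases}
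\end{equation}
Indeed, in the first case $\lambda-\alpha$ is conjugate to $\lambda+\alpha$ and so is not a weight. In the second case, the difference of the two sides is killed by $x_\alpha^+$ and has $h_\alpha$--eigenvalue $-1$.

The fibres of $W_A(\lambda)$ at the maximal ideals of $\ba_\lambda$ are the local Weyl modules. For $S\in\max A$, we denote by $W_S(\lambda)$ the one obtained by imposing $(\lie h\otimes S)w=0$.

\subsection{}\label{known}
We shall use the following results. For (i) see \cite[\S1]{FL1} and \cite[\S\S5,6]{CFK}; for (ii) see \cite{CP}, \cite{CL}, \cite{FoL}, \cite{Na}; for (iii) see \cite[\S2.1]{FL1} and \cite[Example 1]{L}.

\begin{thm}
\begin{enumerate}
\item[(i)] The maximal ideals of $\ba_\lambda$ correspond to the finitely supported functions $\chi:\max A\to P^+$ with $\sum_S\chi(S)=\lambda$. The fibre of $W_A(\lambda)$ at $\chi$ is $\bigotimes_SW_S(\chi(S))$. For $N\gg0$, the module $W_S(\lambda)$ is the corresponding local Weyl module of $\lie g\otimes A/S^N$.
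\item[(ii)] If $A=\bc[t]$, then $\dim W_S(\lambda)=\prod_i(\dim W_S(\omega_i))^{\lambda(h_i)}$.
\item[(iii)] If $\lie g=\lie{sl}_2$, then $W_A(r\omega_1)$ is the $r$--th symmetric power of $\bc^2\otimes A$, and $\ba_{r\omega_1}=A^{(r)}$. For $r\ge1$, the space of weight $r-2$ in $W_S(r\omega_1)$ is isomorphic to $A/S^r$.
\end{enumerate}
\end{thm}

Let $\lambda=\sum_ir_i\omega_i$. Sending $w$ to the product of the highest weight vectors defines a map
$$\tau:W_A(\lambda)\longrightarrow\bigotimes_{i\in I}(V(\omega_i)\otimes A)^{\otimes r_i}.$$
On the weight $\lambda$ it gives a surjective homomorphism $\ba_\lambda\to\bigotimes_iA^{(r_i)}$. By (iii), the subalgebra of $\ba_\lambda$ generated by $h_i\otimes A$ is a quotient of $A^{(r_i)}$, and this provides an inverse. So $\ba_\lambda=\bigotimes_iA^{(r_i)}$ for every $A$, and $\tau$ is $\ba_\lambda$--linear.

\section{Exactness of the functor $\bw_A^\lambda$}\label{exact}

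\subsection{}\label{mainexact}
\begin{thm} Let $\lambda\in P^+$.
\begin{enumerate}
\item[(i)] If $\lambda(h_\theta)\le1$, then $\bw^\lambda_A$ is exact.
\item[(ii)] If $\lambda$ is fundamental and $\lambda(h_\theta)>1$, then $\bw^\lambda_A$ is exact if and only if $A$ is regular.
\item[(iii)] If $\lambda$ is neither zero nor fundamental, then $\bw^\lambda_A$ is exact if and only if $A$ is regular and $\dim A\le1$.
\end{enumerate}
\end{thm}

By \cite[\S3.7]{CFK}, these are therefore exactly the cases in which $\Ext^2(\bw^\lambda_AM,U)=0$ for all $\ba_\lambda$--modules $M$ and all $U$ with $U_\lambda=0$. Here $U$ and $\Ext$ are taken in the category of $\lie g$--locally finite modules with weights bounded by $\lambda$.

The proof occupies this section. We write $W=W_A(\lambda)$ and assume that $\lambda\ne0$, the case $\lambda=0$ being trivial.

\subsection{}
We first show that the conditions in (ii) and (iii) are sufficient. If $A$ is regular, then $\ba_\lambda$ is reduced. So it is enough to check that the dimension of the fibre of $W$ is locally constant on $\max\ba_\lambda$. By Theorem \ref{known}(i), $\dim W_S(\nu)$ depends only on $\nu$ and on the dimension of $\Spec A$ at $S$. This settles (ii), where $\ba_\lambda=A$.

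Suppose that moreover $\dim A\le1$. For a connected component $c$ of $\Spec A$, put $\lambda_c=\sum_{S\in c}\chi(S)$. This is a locally constant function of $\chi$: if $e_c$ is the idempotent of $c$, then $\lambda_c(h_i)$ is the value of $h_i\otimes e_c$ at $\chi$, and it takes finitely many values. By Theorem \ref{known}(i),(ii), the dimension of the fibre at $\chi$ depends only on the weights $\lambda_c$, as required.

\subsection{}\label{fund}
Let $\lambda=\omega_i$, so that $\ba_\lambda=A$, and identify $V=V(\lambda)$ with $\bu(\lie g)w$. Regard $W$ as a module for $\lie g\otimes A\otimes A$ by $(x\otimes a\otimes b)z=(x\otimes a)zb$, and put $K=(\lie g\otimes J)W$. The map $\tau:W\to V\otimes A$ kills $K$ and is bijective on $\bu(\lie g)wA$. Hence
\begin{equation}\label{split}
W=(V\otimes A)\oplus K
\end{equation}
as $(\lie g,A)$--bimodules, and all weights of $K$ are less than $\lambda$. By \eqref{small}, we have $(x_\alpha^-\otimes J)w=0$ whenever $\lambda(h_\alpha)\le1$.

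Suppose that $\lambda(h_\theta)=1$. Since $[x_\theta^-,\lie n^-]=0$, it follows that $(x_\theta^-\otimes J)W=0$. As $\lie g$ is simple, $K=0$ and $W$ is free. A non--zero dominant weight with $\lambda(h_\theta)=1$ is fundamental, so (i) is proved.

\subsection{}
The necessity in (ii) is a consequence of the next statement.

\begin{prop} If $\lambda=\omega_i$ and $\lambda(h_\theta)>1$, then $\Omega$ is a direct summand of the $A$--module $W$.
\end{prop}

\begin{proof}
Let $N$ be the sum of the isotypic components of $\lie g\otimes V$ of highest weight less than $\lambda$, and let $\pr:\lie g\otimes V\to N$ be the projection. By \cite{PRV}, $\lie g\otimes V$ contains the simple module with extremal weight $\lambda-\theta$. This is a weight of $V$, and it is shorter than $\lambda$ because $\lambda(h_\theta)>1$. So $N\ne0$.

The Leibniz rule shows that the formulas
$$(x\otimes a)(v\otimes b)=xv\otimes ab+\pr(x\otimes v)\otimes b\,da,\qquad (x\otimes a)(z\otimes\omega)=xz\otimes a\omega$$
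define a $(\lie g\otimes A,A)$--bimodule structure on $(V\otimes A)\oplus(N\otimes\Omega)$. The highest weight vector of $V\otimes1$ defines a bimodule map from $W$ to this space. It restricts to a surjection $\phi:K\to N\otimes\Omega$ with
$$\phi((x\otimes j)v)=\pr(x\otimes v)\otimes\bar\jmath,\qquad x\in\lie g,\ v\in V,\ j\in J.$$
If $K=0$, then $\Omega=0$ and we are done. Assume that $K\ne0$.

Grade $\lie g=\bigoplus\lie g_k$ by the coefficient of $\alpha_i$. Let $W[k]$ be the sum of the weight spaces $W_{\lambda-\eta}$ for which $\alpha_i$ has coefficient $k$ in $\eta$, and define $V[k]$, $K[k]$ similarly. By \eqref{small}, $W[0]=wA$. Since $\lie g_{-1}$ generates $\bigoplus_{k<0}\lie g_k$, we have $W[k]=(\lie g_{-1}\otimes A)W[k-1]$ for $k\geq1$. The space $\lie g_{-1}$ is generated from $x_i^-$ by $\lie n^-\cap\lie g_0$, which kills $w$. So $(\lie g_{-1}\otimes J)w=0$ and $K[0]=K[1]=0$.

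Let $k\ge2$ be minimal with $K[k]\ne0$. Then
$$K[k]=(\lie g_{-1}\otimes J)V[k-1].$$
For $y,y'\in\lie g_{-1}$, $v\in V[k-2]$ and $j_1,j_2\in J$, the equality $K[k-1]=0$ gives
$$(y\otimes j_1j_2)y'v=([y,y']\otimes j_1j_2)v=[y\otimes j_1,y'\otimes j_2]v=0.$$
Thus $(\lie g_{-1}\otimes J^2)V[k-1]=0$.

The action map $\lie g\otimes V\otimes J\to K$ is $\lie g$--equivariant, so it factors through $N\otimes J$. Setting $N'=\pr(\lie g_{-1}\otimes V[k-1])$, we obtain an $A$--linear surjection $N'\otimes\Omega\to K[k]$. Its composite with $\phi$ is the inclusion into $N\otimes\Omega$. Hence $K[k]\cong N'\otimes\Omega$ and $N'\ne0$. By \eqref{split}, $K[k]$ is a direct summand of $W$.
\end{proof}

\subsection{}
We turn to the necessity in (iii). Assume that $W$ is projective, and suppose first that $r=\lambda(h_i)\ge2$ for some $i$. Write $\ba_\lambda=A^{(r)}\otimes A'$, and let $T$ be the $A^{(r)}$--module $A\otimes A^{(r-1)}$. By Theorem \ref{known}(iii), there is a surjection $T\otimes A'\to W_{\lambda-\alpha_i}$. Its composite with $\tau$ is injective, so it is an isomorphism. Specializing at a point of $A'$, we see that $T$ is projective. Let $S\in\max A$. By Theorem \ref{known}(iii), the fibre of $T$ at the point $(S,\dots,S)$ is $A/S^r$.

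Suppose that $S$ is not isolated in $\Spec A$. Then $(S,\dots,S)$ lies in the same connected component of $\Spec A^{(r)}$ as some $r$--tuple of distinct points, where the fibre of $T$ has dimension $r$. So $\dim A/S^r=r$. Since $S^k\ne S^{k+1}$ for all $k$ and $r\ge2$, this forces $\dim S/S^2=1$. Hence $A$ is regular of dimension one at $S$.

Suppose that $S$ is isolated, and let $A_0$ be the local ring at $S$, of dimension $d$ over $\bc$. Then $A_0\otimes A_0^{(r-1)}$ is free over the local ring $A_0^{(r)}$, of rank $\dim A/S^r\ge\min(d,r)$. On the other hand, its rank is
$$d\binom{d+r-2}{r-1}\Big/\binom{d+r-1}{r}=\frac{dr}{d+r-1},$$
which is less than $\min(d,r)$ if $d\ge2$. Hence $A_0=\bc$, and this case is complete.

\subsection{}
It remains to treat a sum of two or more distinct fundamental weights. Choose a path in the Dynkin diagram, with nodes labelled $1,\dots,l$, $l\geq2$, such that $\lambda(h_1)=\lambda(h_l)=1$ and $\lambda(h_k)=0$ for $1<k<l$. Write $\ba_\lambda=A\otimes A\otimes A'$, where the first two factors belong to the nodes $1$ and $l$. Let $a'$ and $a''$ be the images of $a\in A$ in these two factors.

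\begin{prop} The $\ba_\lambda$--module $J\otimes A'$ is a direct summand of $W$.
\end{prop}

\begin{proof}
Put $\eta=\alpha_1+\dots+\alpha_l$ and $f_k(a)=x_k^-\otimes a$. Put $p_k=x_k^-\cdots x_1^-$ and $q_k=x_k^-\cdots x_l^-$, with $p_0=q_{l+1}=1$. Induction on $k$, using \eqref{small} and $[f_k(a),f_{k\pm1}(1)]=[f_k(1),f_{k\pm1}(a)]$, gives
\begin{equation}\label{chain}
f_k(a)p_{k-1}w=p_kwa'\quad(k<l),\qquad f_k(a)q_{k+1}w=q_kwa''\quad(k>1).
\end{equation}
The space $W_{\lambda-\eta}$ is spanned over $\ba_\lambda$ by the products of $f_1(a_1),\dots,f_l(a_l)$, in any order, applied to $w$. Such a product vanishes if some $f_k$ with $1<k<l$ acts before both of its neighbours. By \eqref{chain}, $W_{\lambda-\eta}$ is therefore spanned over $\ba_\lambda$ by the elements
$$u_k(a)=f_k(a)p_{k-1}q_{k+1}w,\qquad 1\le k\le l,\ a\in A.$$
Let $Q$ be the quotient of $W_{\lambda-\eta}$ by the $\ba_\lambda$--span of the $u_k(1)$. This span is a weight space of the $V(\lambda)$--isotypic component of $W$. So $Q$ is a direct summand of $W$.

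For $k<l$, the element
$$[f_k(a),f_{k+1}(b)]\,p_{k-1}q_{k+2}w=u_k(a)b''-u_{k+1}(b)a'$$
depends only on the product $ab$. It follows that in $Q$ we have $u_{k+1}=-u_k$ and
$$u_1(ab)=u_1(a)b''+u_1(b)a'.$$
The map $a\mapsto a''-a'\in J$ is the universal derivation of $A$ into a bimodule. Hence there is a surjection $J\otimes A'\to Q$ sending $a''-a'$ to $u_1(a)$.

Let $v_1$, $v_l$ be highest weight vectors of $V(\omega_1)$, $V(\omega_l)$. The vectors $z_k=p_kv_1\otimes q_{k+1}v_l$, $0\le k\le l$, are linearly independent. Omitting the highest weight vectors in the other tensor factors, we have $\tau(u_k(a))=z_ka'+z_{k-1}a''$. The assignment $z_k\mapsto(-1)^k$ therefore gives an $\ba_\lambda$--linear map $Q\to\ba_\lambda$ with $u_1(a)\mapsto a''-a'$. This shows that $J\otimes A'\to Q$ is injective.
\end{proof}

If $W$ is projective, it follows that $J$ is projective over $A\otimes A$. Being an ideal, it has rank at most one. Then $\Omega=J\otimes_{A\otimes A}A$ is projective of rank at most one, so $A$ is regular and $\dim A\le 1$. This completes the proof of Theorem \ref{mainexact}.

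\section{Stable multiplicities in type $A$}\label{stable}

\subsection{}
From now on $\lie g=\lie{sl}_n$, and we label dominant weights by partitions $\xi=(\xi_1\ge\dots\ge\xi_n)$ with $\xi_n=0$. We call $\xi_s$ the length of row $s$. Put $m=\xi_1$ and let $\gamma=(\gamma_1,\dots,\gamma_m)$ be the transposed partition, so that $\xi$ corresponds to $\omega_{\gamma_1}+\dots+\omega_{\gamma_m}$. For any partition $\mu$ with at most $n$ parts, $V(\mu)$ denotes the corresponding simple $\lie{gl}_n$--module.

Fix $S\in\max A$. We make $W=W_S(\xi)$ a module for $\lie{gl}_n\otimes A$ by letting $\mathrm{Id}\otimes1$ act by $|\xi|$ and $\mathrm{Id}\otimes S$ by zero. Write $E_{ts}(a)=E_{ts}\otimes a$, and call $s$ the source and $t$ the target of this element. By \eqref{small},
\begin{equation}\label{kill}
E_{ts}(S)w=0\ \text{ if }\ \xi_s\le\xi_t+1,\qquad\qquad E_{ts}w=0\ \text{ if }\ \xi_s\le\xi_t,\ s\ne t.
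\end{equation}

\subsection{}\label{mainstable}
Let $\cR=\cR_m(S)$ be the commutative algebra generated by symbols $a_{ij}$, $1\le i<j\le m$, which are linear in $a\in S$ and satisfy
\begin{equation}\label{rel}
(ab)_{ij}=\sum_{i<k<j}a_{ik}b_{kj},\qquad a,b\in S.
\end{equation}
Thus $\Spec\cR$ is the scheme of homomorphisms from $S$ to the strictly upper triangular $m\times m$ matrices. Let $Q_m^+\subset\mathbf Z^m$ be the monoid generated by the $\varepsilon_j-\varepsilon_{j+1}$, with its usual height function. We grade $\cR$ by $Q_m^+$, setting $\deg a_{ij}=\varepsilon_i-\varepsilon_j$.

Say that $\beta\in Q_m^+$ is \emph{stable} for $\xi$ if each of $0,1,\dots,m$ is the length of more than $2\Ht\beta$ rows of $\xi$. In this case $\gamma+\beta$ is a partition, and we denote its transpose by $\xi^\beta$.

\begin{thm} If $\beta$ is stable for $\xi$, then
$$\Hom_{\lie g}(W_S(\xi),V(\xi^\beta))\cong(\cR_m(S)_\beta)^*.$$
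In particular, the multiplicity $[W_S(\xi):V(\xi^\beta)]$ equals $\dim\cR_m(S)_\beta$.
\end{thm}

\begin{rem}
Every constituent of $W_S(\xi)$ has transposed highest weight $\gamma+\beta$ for some $\beta\in Q_m^+$, and a given $\beta$ is stable once $n>\gamma_1>\dots>\gamma_m>0$ are far enough apart. For $m=2$ the ring $\cR$ is the symmetric algebra of $S/S^2$, and we find the numbers which occur in \cite[\S7.1]{CFK} for the orthogonal algebras. For $m\ge3$ the answer involves more than the tangent space.
\end{rem}

In the rest of the section we prove the theorem. Put $\mu=\xi^\beta$ and $h=\Ht\beta$.

\subsection{}\label{ext}
We use the exterior algebra model of \cite{FL2}; see \cite{CHNT} for a related realization in one variable. Let $\Lambda$ be the exterior algebra on $\bc^n\otimes\bc^m$, where the factors have bases $e_s$ and $f_j$. Let $\psi_{sj}$ be exterior multiplication by $e_s\otimes f_j$ and $\psi^*_{sj}$ the corresponding contraction. If an associative algebra $B$ acts on $\bc^m$ by matrices $(b_{ij})$, then $\lie{gl}_n\otimes B$ acts on $\Lambda$ by
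\begin{equation}\label{fermion}
E_{ts}(b)=\sum_{i,j}b_{ij}\,\psi_{ti}\psi^*_{sj}.
\end{equation}
For $\eta\in\{0,\dots,m\}^n$, let $v_\eta$ be the exterior product of the $e_s\otimes f_j$ with $j\le\eta_s$.

If $B=A$ and $S$ acts by strictly upper triangular matrices, then $v_\xi$ satisfies the defining relations of $W$. Applying this to the universal matrices $(a_{ij})$, we get a homomorphism
$$\pi:W\to\Lambda\otimes\cR,\qquad \pi(w)=v_\xi.$$

The monomials of $\Lambda$ in which each $f_j$ occurs $\gamma_j+\beta_j$ times span a direct summand $\bigotimes_j\bigwedge^{\gamma_j+\beta_j}\bc^n$ of the $\lie{gl}_n$--module $\Lambda$. We identify $V(\mu)$ with its highest component and let $\pr:\Lambda\to V(\mu)$ be the projection. If $\eta$ is a permutation of $\mu$, the space of weight $\eta$ in this summand is $\bc v_\eta=V(\mu)_\eta$. So $\pr$ preserves the coefficient of $v_\eta$. For $\varphi\in(\cR_\beta)^*$, extended by zero to $\cR$, put
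$$\ell_\varphi=(\pr\otimes\varphi)\circ\pi\in\Hom_{\lie g}(W,V(\mu)).$$
We shall prove that $\varphi\mapsto\ell_\varphi$ is bijective.

\subsection{}
Consider a product $u=\prod_{d=1}^NE_{t_ds_d}(a^d)$ with $a^d\in S$, and put $i_d=\xi_{t_d}+1$, $j_d=\xi_{s_d}$. Call $u$ \emph{special} if the $2N$ rows $s_d,t_d$ are distinct, $i_d\le j_d$ for all $d$, and $\sum_d(\varepsilon_{i_d}-\varepsilon_{j_d})=\beta$. The factors of such a product commute, and the weight $\eta$ of $uw$ is a permutation of $\mu$. Put
$$[u]=\prod_da^d_{i_dj_d},\qquad v_u=\Big(\prod_d\psi_{t_di_d}\psi^*_{s_dj_d}\Big)v_\xi=\pm v_\eta,$$
with the convention that $a_{ii}=0$. For $\ell\in\Hom_{\lie g}(W,V(\mu))$, define a scalar $c_\ell(u)$ by
$$\ell(uw)=c_\ell(u)v_u.$$
By \eqref{fermion}, $c_{\ell_\varphi}(u)=\varphi([u])$. A monomial of degree $\beta$ in the symbols $a_{ij}$ has at most $h$ factors, so by stability it equals $[u]$ for some special $u$. Hence $\varphi\mapsto\ell_\varphi$ is injective. Surjectivity follows from the next two lemmas.

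\subsection{}
\begin{lem} For every $\ell$ there is $\varphi\in(\cR_\beta)^*$ with $c_\ell(u)=\varphi([u])$ for all special $u$.
\end{lem}

\begin{proof}
A permutation matrix which preserves $\xi$ multiplies $w$ and $v_\xi$ by the same sign. So $c_\ell(u)$ depends only on the multiset of triples $(i_d,j_d,a^d)$. It is multilinear in the $a^d$, and by \eqref{kill} it vanishes if some $i_d=j_d$. We must check that it respects \eqref{rel}.

Let $u=E_{ts}(ab)u_0$ be special, where $\xi_t=i-1$, $\xi_s=j$, $i<j$, and $u_0$ has fewer than $h$ factors. For $i-1\le k\le j$, choose a row $p_k$ of length $k$ which does not occur in $u$, and put
$$z_k=E_{tp_k}(a)E_{p_ks}(b)u_0w.$$
By \eqref{kill}, $z_j=0$ and $z_{i-1}=uw$. For $i\le k\le j$ the product $u_k=E_{tp_k}(a)E_{p_{k-1}s}(b)u_0$ is special, and $[u_k]$ is obtained from $[u]$ by replacing $(ab)_{ij}$ with $a_{ik}b_{kj}$. Since $E_{p_kp_{k-1}}$ kills $u_0w$, we have
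$$E_{p_kp_{k-1}}u_kw=z_k-z_{k-1}.$$
The anticommutation relations give $E_{p_kp_{k-1}}v_{u_k}=-v_u$. Applying $\ell$ and summing over $k$, we obtain $c_\ell(u)=\sum_{k=i}^jc_\ell(u_k)$. The terms with $k=i$ and $k=j$ vanish, and what remains is \eqref{rel}.
\end{proof}

\subsection{}
\begin{lem} If $\ell\ne0$, then $\ell(uw)\ne0$ for some special $u$.
\end{lem}

\begin{proof}
Call a product $u$ of elements $E_{ts}(a)$, $a\in S$, \emph{admissible} if the weight $\eta$ of $uw$ is a permutation of $\mu$ and $|\eta_s-\xi_s|\le1$ for all $s$. By stability, this holds if $\eta=\mu$.

We have $W=\bu(\lie n^-)\bu(\lie n^-\otimes S)w$, and $\lie n^-V(\mu)$ has no vector of weight $\mu$. So $\ell(uw)\ne0$ for some product $u$ with $\eta=\mu$. By the PBW theorem and \eqref{kill}, we may assume that each factor has $\xi_s>\xi_t$. The number of factors is then at most
$$\sum_s\xi_s(\xi_s-\mu_s)=h+\sum_{\beta_j>0}\beta_j\le2h.$$

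Let $N\le2h$ be the least number of factors of an admissible $u$ with $\ell(uw)\ne0$. By minimality, the order of the factors of such a product does not affect $\ell(uw)$. In particular, all of them have $\xi_s>\xi_t$. Among these products $u=\prod_{d=1}^NE_{t_ds_d}(a^d)$, choose one for which the pair
$$\kappa(u)=\Big(\sum_d\xi_{t_d},\ \ \#\{(d,d'):t_d=s_{d'}\}\Big)$$
is lexicographically least. It involves at most $2h$ rows of any given length, so an unused row of each length exists.

We claim that no row $p$ is both a source and a target in $u$. Suppose otherwise, and assume first that $\eta_p\ge\xi_p$. Choose an unused row $p'$ of length $\eta_p-1$, and obtain $u'$ from $u$ by changing one target $p$ to $p'$. The weight of $u'w$ is $\eta$ with the entries $p$ and $p'$ interchanged, so $u'$ is admissible. Since $E_{pp'}w=0$, we have
$$uw=E_{pp'}u'w+\sum u''w,$$
where $u''$ runs over the products obtained from $u'$ by changing one source $p$ to $p'$. These are admissible as well.

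If $\eta_p=\xi_p$, the first entry of $\kappa$ is smaller for $u'$ and for each $u''$ than for $u$. If $\eta_p=\xi_p+1$, the first entry is unchanged, and $p$ occurs in $u$ as a source $q\ge1$ times and as a target $q+1$ times. The contribution $q(q+1)$ of $p$ to the second entry is then replaced by $q^2$ for $u'$, and by $q(q-1)+1$ for $u''$. In both cases $\kappa$ drops, so $\ell(uw)=0$, a contradiction.

If $\eta_p=\xi_p-1$, choose an unused row $p'$ of length $\xi_p$, change one source $p$ to $p'$, and apply $E_{p'p}$. The last count, with sources and targets interchanged, gives the same contradiction. This proves the claim.

Since $|\eta_s-\xi_s|\le1$, it follows that every row occurs at most once in $u$. As $\eta$ is a permutation of $\mu$, the product $u$ is special.
\end{proof}

\section{Weyl modules in two variables}\label{plane}

\subsection{}\label{mainplane}
Let $A=\bc[x,y]$ and $S=(x,y)$. We recall the construction of \cite[\S1.4]{FL2}. Let $B$ be the algebra with generators $X,Y$ and relation $XY-YX=X$. It acts on $\bc^m$ by
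$$Xf_j=f_{j-1},\qquad Yf_j=jf_j,\qquad f_0=0.$$
(The second generator in \cite{FL2} is a constant minus $Y$; this only changes the sign of $y$ below.) Filter $B$, and hence $\bu(\lie{gl}_n\otimes B)$, by the degree in $Y$. This induces a filtration on the cyclic module $\bu(\lie{gl}_n\otimes B)v_\xi\subset\Lambda$. The associated graded module $F(\xi)$ is a module for $\lie{gl}_n\otimes A$. It is shown in \cite{FL2} that $F(\xi)$ is a quotient of $W_S(\xi)$ and that, as $\lie{gl}_n$--modules,
\begin{equation}\label{parking}
F(\xi)\cong\bigoplus_{\kappa\in Q_m^+}\ \bigotimes_{j=1}^m{\textstyle\bigwedge^{\gamma_j+\kappa_j}}\bc^n.
\end{equation}
Conjecture 1 of \cite{FL2} asserts that $W_S(\xi)\cong F(\xi)$ for all $\xi$.

\begin{thm}
\begin{enumerate}
\item[(i)] If $n\ge4$ and $\xi=(12,8,4,0,\dots,0)$, then $\dim W_S(\xi)>\dim F(\xi)$.
\item[(ii)] If $m\le5$ and $\beta$ is stable for $\xi$, then $[W_S(\xi):V(\xi^\beta)]=[F(\xi):V(\xi^\beta)]$.
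\item[(iii)] For each $m\ge6$, the ratio $[W_S(\xi):V(\xi^\beta)]\,/\,[F(\xi):V(\xi^\beta)]$ is unbounded as $n$, $\xi$ and $\beta$ vary with $\xi_1=m$ and $\beta$ stable for $\xi$.
\end{enumerate}
\end{thm}

For (i) we construct an element of $\bu(\lie{gl}_4\otimes A)$ which kills the generator of $F(\xi)$ but not that of $W_S(\xi)$.

\subsection{}
Let $\xi=(12,8,4,0,\dots,0)$. The operators $\psi_{3k}$, $\psi_{4i}$, $\psi^*_{1j}$, $\psi^*_{2l}$ anticommute with one another. Hence the operators $E_{ts}(b)$ with $t\in\{3,4\}$ and $s\in\{1,2\}$ commute. The elements $\psi_{3k}$, $k\le4$, and $\psi^*_{2l}$, $l\ge9$, kill $v_\xi$, and we write $\equiv$ for congruence modulo the ideal that they generate in this exterior algebra of operators. Put $D_{kl}=\psi_{3k}\psi^*_{2l}$ for $5\le k,l\le8$.

For $0\le p\le4$ and $5\le k,l\le8$, define elements of $B$ by
\begin{gather*}
K_p=X^{4-p}\binom{Y-5+p}{p},\qquad K'_p=X^p\binom{12-Y}{4-p},\\
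T_{kl}=X^{4+k-l}\binom{Y-k+l-5}{l-5}\binom{12-Y}{8-k}.
\end{gather*}
Their degrees in $Y$ are $p$, $4-p$ and $3-k+l$ respectively.

\begin{lem} We have
$\displaystyle\sum_{p=0}^4E_{42}(K_p)E_{31}(K'_p)\equiv-\sum_{k,l=5}^8E_{41}(T_{kl})D_{kl}$.
\end{lem}

\begin{proof}
The operator $K_p$ kills $f_1,\dots,f_4$, and the image of $K'_p$ lies in the span of $f_1,\dots,f_8$. Therefore
$$E_{42}(K_p)\equiv\sum_{l=5}^8\binom{l-5+p}{l-5}\psi_{4,l-4+p}\psi^*_{2l},\qquad
E_{31}(K'_p)\equiv\sum_{k=5}^8\binom{12-k-p}{8-k}\psi_{3k}\psi^*_{1,k+p}.$$
Interchanging $\psi^*_{2l}$ and $\psi^*_{1,k+p}$, we find that the left hand side is congruent to
$$-\sum_{k,l=5}^8\Big(\sum_{p=0}^4\binom{l-5+p}{l-5}\binom{12-k-p}{8-k}\psi_{4,l-4+p}\psi^*_{1,k+p}\Big)D_{kl}.$$
The inner sum is the part of $E_{41}(T_{kl})$ coming from $f_k,\dots,f_{k+4}$. So it remains to see that $T_{kl}$ kills every other $f_j$. For $j<5+k-l$ the power of $X$ does so. For $5+k-l\le j<k$ the first binomial coefficient vanishes, and for $k+5\le j\le12$ the second one does.
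\end{proof}

\subsection{}
We now multiply by $E_{32}(X^3)\equiv D_{58}$. Note that $D_{kl}D_{k'l'}=-D_{kl'}D_{k'l}$, and that this product is zero if $k=k'$ or $l=l'$. So only the nine terms with $k\ge6$ and $l\le7$ survive. For a polynomial $P$ we have
$$E_{32}(X^eP(Y))\equiv\sum_{l=5+e}^8P(l)D_{l-e,l}.$$
From these rules we get $E_{32}(R_{kl})E_{32}(R'_{kl})\equiv c_{kl}D_{58}D_{kl}$, with the following data.
$$\begin{array}{c|c|c|c|c}
(k,l)&R_{kl}&R'_{kl}&E_{32}(R_{kl})E_{32}(R'_{kl})&c_{kl}\\ \hline
(6,7)&X^2&X^2&2D_{57}D_{68}&-2\\
(6,6)&X^3&Y-7&-D_{58}D_{66}&-1\\
(7,7)&X^3&Y-6&D_{58}D_{77}&1\\
(6,5)&X^2(Y-7)&Y-7&-2D_{68}D_{55}&2\\
(8,7)&X^2(Y-8)&Y-6&-2D_{57}D_{88}&2\\
(7,6)&X(Y-7)&X(Y-7)&-2D_{56}D_{78}&2\\
(7,5)&X(Y-6)(Y-7)&Y-6&-2D_{78}D_{55}&2\\
(8,6)&X(Y-7)(Y-8)&Y-7&2D_{56}D_{88}&-2\\
(8,5)&(Y-6)(Y-7)&(Y-6)(Y-7)&8D_{55}D_{88}&-8
\end{array}$$
Consequently $v_\xi$ is killed by
$$\tilde u=\sum_{p=0}^4E_{42}(K_p)E_{31}(K'_p)E_{32}(X^3)+\sum_{k=6}^8\sum_{l=5}^7c_{kl}^{-1}E_{41}(T_{kl})E_{32}(R_{kl})E_{32}(R'_{kl}).$$
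In each row of the table, the degrees of $R_{kl}$ and $R'_{kl}$ in $Y$ add up to $1+k-l$. So every term of $\tilde u$ has degree $4$ in $Y$. Its symbol $u\in\bu(\lie{gl}_4\otimes A)$ in that degree therefore kills the generator of $F(\xi)$. Since $T_{85}=X^7$, the table also shows that
\begin{equation}\label{symbol}
u=-\tfrac18E_{41}(x^7)E_{32}(y^2)^2+u',
\end{equation}
where every term of $u'$ has a factor $E_{32}(a)$ with $a\in xA$.

\subsection{}
To see that $uw\ne0$, let $x$ and $y$ act on $\bc^{12}$ by
\begin{align*}
x&:\ f_{12}\mapsto f_{11}\mapsto f_{10}\mapsto f_9\mapsto f_4\mapsto f_3\mapsto f_2\mapsto f_1\mapsto0,\\
y&:\ f_8\mapsto f_7\mapsto f_6\mapsto f_5\mapsto0,
\end{align*}
each of them killing the remaining basis vectors. These matrices are strictly upper triangular and $xy=yx=0$. By \S\ref{ext}, we obtain a homomorphism $W_S(\xi)\to\Lambda$ with $w\mapsto v_\xi$.

An element $a\in xA$ maps $f_1,\dots,f_8$ into the span of $f_1,\dots,f_4$, so $E_{32}(a)v_\xi=0$. The factors in \eqref{symbol} commute, and hence $u'v_\xi=0$. On the other hand, $E_{41}(x^7)=\psi_{41}\psi^*_{1,12}$ and $E_{32}(y^2)=D_{57}+D_{68}$. Therefore
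$$uv_\xi=-\tfrac14\,\psi_{41}\psi^*_{1,12}D_{57}D_{68}\,v_\xi\ne0.$$
So $uw$ is a non--zero element of the kernel of $W_S(\xi)\to F(\xi)$, and (i) is proved.

\begin{rem}
The relation $\tilde uv_\xi=0$ persists in every quotient of $\bu(\lie{gl}_n\otimes B)v_\xi$, and $x^8$ acts by zero in the module just constructed. So the analogous conjecture of \cite{L} for the algebras $\bc[x,y]/(x^l)$ also fails when $l\ge8$ and $n\ge4$.
\end{rem}

\subsection{}
We conclude with the proof of (ii) and (iii). Let $\beta$ be stable for $\xi$ and put $\nu=\gamma+\beta$. The multiplicity of $V(\xi^\beta)$ in the summand of \eqref{parking} indexed by $\kappa$ is a Kostka number, namely the multiplicity of the weight $\nu-(\beta-\kappa)$ in the simple $\lie{gl}_m$--module of highest weight $\nu$. By stability, $\nu_j-\nu_{j+1}$ is at least the coefficient of $\varepsilon_j-\varepsilon_{j+1}$ in $\beta$. So this weight has the same multiplicity as in the Verma module. It follows that $[F(\xi):V(\xi^\beta)]$ is the coefficient of $z^\beta$ in
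\begin{equation}\label{series}
\prod_{i<j}\frac1{1-z_i/z_j}\ \prod_{j<m}\frac1{1-z_j/z_{j+1}}
=\frac{\prod_{j-i\ge2}(1-z_i/z_j)}{\prod_{i<j}(1-z_i/z_j)^2}.
\end{equation}

By Theorem \ref{mainstable}, $[W_S(\xi):V(\xi^\beta)]=\dim\cR_\beta$. Here $\cR$ is the polynomial ring in the entries of two strictly upper triangular matrices $x,y$, modulo the entries $[x,y]_{ij}$ with $j-i\ge2$.

For $m\le5$, the variety of commuting pairs of such matrices has dimension $\binom m2+m-1$, by \cite[Theorem 1.1]{GR}. This equals $2\binom m2-\binom{m-1}2$, so the equations form a regular sequence. The Hilbert series of $\cR$ is then \eqref{series}, which proves (ii).

For (iii) we may take $\beta\in Q_6^+\subset Q_m^+$. Both multiplicities are then the same as for $m=6$, and every such $\beta$ is stable for a suitable $\xi$. For $m=6$ the commuting variety has dimension $21$ by \cite[\S4.1]{GR}. The lower bound that we need can be seen directly. On the $26$--dimensional space
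$$x_{23}=y_{23}=x_{45}=y_{45}=0,$$
the entries $13$, $24$, $35$, $46$ and $25$ of $[x,y]$ vanish identically, and only five equations remain. Hence $\sum_{\Ht\beta\le h}\dim\cR_\beta$ is bounded below by a positive multiple of $h^{21}$. But \eqref{series} is the Hilbert series of a polynomial ring in $20$ variables, so the corresponding sum of its coefficients is $O(h^{20})$. The ratio of the two multiplicities is therefore unbounded, and Theorem \ref{mainplane} is proved.

\end{document}
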